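\documentclass[11pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ph}{\varphi}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\begin{document}

\title{The Blaschke Diagram and the Optimal Constant in Groemer's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume $V$, surface area $S$ and integral mean curvature $M$ of a convex body in $\R^3$. We prove that $V\ge \frac{\pi^2}{3(\pi^2-8)}\frac SM\bigl(S-\frac{2M^2}{\pi^3}\bigr)$, with equality only for balls, discs and segments. This determines the best constant in an inequality of Groemer, and bounds the missing boundary of the Blaschke diagram by a curve through both of its endpoints. The proof combines a sum of squares formula along the meridians of the sphere with the stationarity of an extremal body under linear maps.
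\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This article asks how small the volume of a convex body can be when its surface area and mean width are given. We begin with the diagram in which the question is usually posed. By a body we mean a compact convex set $K\subset\R^3$ with more than one point. Let $V$ be its volume, $S$ its surface area, and $M$ its integral mean curvature, which is $2\pi$ times the mean width. For a planar body, $S$ is twice the area and $M$ is $\pi/2$ times the perimeter. In 1916 Blaschke \cite{Bl} asked which values are taken by the pair
\begin{equation}
x=\frac{4\pi S}{M^2},\qquad y=\frac{48\pi^2V}{M^3}.
\end{equation}
The set of these values is the Blaschke diagram. Minkowski's inequalities give $x\le1$ and $y\le x^2$, and the parabola $y=x^2$ is filled by cap bodies of the ball. Planar bodies fill the interval $0\le x\le x_0=8/\pi^2$ of the horizontal axis. The rest of the boundary runs from the disc, at $(x_0,0)$, to the ball, at $(1,1)$. It is known as the missing boundary; see \cite{Ha,SY} and \cite[A23]{CFG} for its history, and \cite{GM,HT} for recent work on this and related diagrams.

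The closest earlier result is due to Groemer \cite{Gr}, who proved that
\begin{equation}\label{groemer}
V\ge c\,\frac SM\Bigl(S-\frac{2M^2}{\pi^3}\Bigr)
\end{equation}
with $c=\pi/24=0.13\ldots$. For $V=0$ this is the planar isoperimetric inequality, and the disc gives equality whatever the constant. The ball shows that $c$ cannot exceed
\begin{equation}
\frac{\pi^2}{3(\pi^2-8)}=1.75\ldots.
\end{equation}
Theorem \ref{main} states that \eqref{groemer} holds with this constant. In the diagram it reads
\begin{equation}\label{goal}
y\ge kx(x-x_0),\qquad k=\frac1{1-x_0}=5.27898\ldots.
\end{equation}
To the best of our recollection, this is the inequality conjectured by Sangwine-Yager \cite{SY}. We quote both that attribution and Groemer's constant from memory, and the proof uses neither paper. We do not determine the missing boundary itself, since \eqref{goal} is strict between the disc and the ball.

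Our main object is the quantity $Q=y-6x+5$. In Section \ref{squares} we bound $Q$ below by a weighted sum of squares, attached to any choice of poles on the sphere. The bound is exact for the ball and for the disc. In Section \ref{lower} we deduce that $Q$ controls the first few spherical harmonics of the support function. In Section \ref{extremal} we study a body which minimizes the difference of the two sides of \eqref{goal}, and show that small volume forces the same harmonics to be large. Section \ref{constant} compares the two estimates.

Two ideas in Section \ref{extremal} are borrowed. Varying an extremal body by linear maps is familiar from the work of Petty \cite{Pe} and of Giannopoulos and Milman \cite{GiM} on isotropic positions. Bounding a double integral over the sphere by a polynomial majorant is the method of Delsarte, Goethals and Seidel \cite{DGS}. Standard facts about support functions and area measures can be found in \cite{Sc}. Decimal constants in inequalities are rounded in the safe direction.

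\section{A Sum of Squares Along Meridians}\label{squares}

We write $\av{\cdot}$ for the mean over the unit sphere, $\|\cdot\|$ for the corresponding $L^2$ norm, and $P_l$ for the Legendre polynomials. Scale $K$ so that $M=4\pi$. Its support function is then $h=1+\ph$, where $\ph=\sum_{l\ge1}\ph_l$ and $\ph_l$ is a spherical harmonic of degree $l$. In this section and the next, $h$ is smooth. The tensor $A=\nabla^2h+h\,\mathrm{Id}$ is positive semidefinite, and
\[
x=\av{h^2-\tfrac12|\nabla h|^2},\qquad y=\av{h\det A}.
\]
In particular,
\begin{equation}\label{delta}
\delta:=1-x=\sum_{l\ge2}\tfrac12(l-1)(l+2)\|\ph_l\|^2\ge2\|\ph_2\|^2+5\|\ph_3\|^2 .
\end{equation}

\begin{proposition}\label{field}
If $X$ is a bounded vector field with $\operatorname{div}X=-2\ph$ as distributions, then
\[
Q\ge\av{3\ph^2+4\ph^3-\tfrac32A(X,X)}.
\]
\end{proposition}

\begin{proof}
The cofactor tensor $(\operatorname{tr}A)\mathrm{Id}-A$ is divergence free, so
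$2y=\av{(h^2-|\nabla h|^2)\operatorname{tr}A+A(\nabla h,\nabla h)}$.
Substituting $\operatorname{tr}A=\Delta h+2h$ and integrating by parts gives
\begin{equation}\label{volume}
y=\av{h^3-3h|\nabla h|^2+\tfrac32A(\nabla h,\nabla h)}.
\end{equation}
Put $\rho=\frac12(h^2+|\nabla h|^2)$. Then $Q=\av{3\ph^2+4\ph^3-6\ph\rho+\frac32A(\nabla h,\nabla h)}$. Since $\nabla\rho=A\nabla h$, we have $\av{A(\nabla h,X)}=2\av{\ph\rho}$. The two sides of the proposition therefore differ by $\frac32\av{A(\nabla h-X,\nabla h-X)}\ge0$.
\end{proof}

Fix a pole $e$. Let $\alpha$ be the polar angle and $\psi$ the longitude, and put $\tau=\cos\alpha$, $s=\sin\alpha$. A bar denotes the mean over $\psi$. Translate $K$ along $e$ so that $\ph$ has mean zero on each hemisphere, and set
\[
w_\pm=2-h(\pm e),\qquad H=h(e)+h(-e).
\]
Let $I$ be one of the intervals $[0,\pi]$, $[0,\frac\pi2]$, $[\frac\pi2,\pi]$. For $\alpha\in I$ define $\omega=\omega(\psi)$ and functions $g,f,\theta$ by
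\begin{equation}\label{theta}
\ph=g+\omega s,\qquad\int_Igs\,d\alpha=0,\qquad \partial_\tau(s^2f)=2g,\qquad\theta=g+\tau f=\tfrac12s^2\partial_\tau f,
\end{equation}
where $s^2f$ vanishes at both ends of $I$. Note that $\bar\omega=0$. Taking $I=[0,\pi]$ gives the \emph{whole} construction, in which $\theta$ and $\omega$ are unchanged by translation along $e$. Taking the two halves together gives the \emph{split} construction, with one function $\theta$ on the sphere and two functions $\omega_\pm$. Finally, put
\[
F(\theta)=3\theta^2-2\theta^3,\qquad\Omega(\omega)=\tfrac32\sum_{n\ge1}(1-n^{-2})\|\omega_n\|^2,
\]
where $\omega_n$ is the part of $\omega$ of frequency $n$.

\begin{proposition}\label{sos}
The whole and split constructions give, respectively,
\begin{align}
Q&\ge\av{F(\theta)}+\tfrac12(w_++w_-)\Omega(\omega),\label{whole}\\
Q&\ge\av{F(\theta)}+\tfrac12\bigl(w_+\Omega(\omega_+)+w_-\Omega(\omega_-)\bigr).\label{split}
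\end{align}
\end{proposition}

\begin{proof}
Let $\chi(\psi)$ be the primitive of $-\omega$ with mean zero, so that $\Omega(\omega)$ is the mean of $\frac32(\omega^2-\chi^2)$. Let $Y=sf+\omega\tau$, and let $X$ have components $(Y,\chi)$ in the frame $(\partial_\alpha,s^{-1}\partial_\psi)$. Then $(sY)_\alpha=\omega-2s\ph$. The field is bounded, and in the split construction $Y$ vanishes on the equator. Hence $\operatorname{div}X=-2\ph$ on the whole sphere.

With $\eta=h_\psi/s$ we have $A_{11}=g_{\alpha\alpha}+g+1$, $A_{12}=\eta_\alpha$ and $sA_{22}=\eta_\psi+sh+\tau h_\alpha$. In this proof all integrals are over $I$ with respect to $d\alpha$, and $\equiv$ means equality after averaging over $\psi$. Put $W=2\int s+[h\tau]_I$, which is $w_++w_-$, $w_+$ or $w_-$ in the three cases. Integration by parts gives
\begin{align*}
2\textstyle\int A_{12}Y\chi s&=2\chi\textstyle\int\bigl((\ph^2)_\psi-\omega\eta\bigr)\equiv2\omega\int\ph^2-2\chi\omega\int\eta,\\
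\textstyle\int A_{22}\chi^2s&\equiv2\chi\omega\textstyle\int\eta+\chi^2(W+\omega|I|)\equiv2\chi\omega\int\eta+W\chi^2.
\end{align*}
The terms in $\eta$ cancel in the sum. By Proposition \ref{field}, it is enough to prove on each meridian that
\begin{equation}\label{meridian}
\textstyle\int\bigl(3\ph^2+4\ph^3-\tfrac32A_{11}Y^2\bigr)s-3\omega\int\ph^2=\int F(\theta)s+\tfrac32W\omega^2.
\end{equation}
Integrating by parts and using $(s^2f)_\alpha=-2sg$, we find
\begin{align*}
\textstyle\int A_{11}\tau^2s&=\textstyle\int(1+g)(8s^3-6s)-[h\tau]_I,\\
\textstyle\int A_{11}\tau s^2f&=\textstyle\int\bigl(2gs^2+g^2(4s^2-1)\bigr),\\
\textstyle\int A_{11}s^3f^2&=\textstyle\int\bigl(4g^3+2(1+g)f(f+2\tau g)\bigr)s.
\end{align*}
Expand the left side of \eqref{meridian} in powers of $\omega$. The coefficient of $\omega^3$ is $\int(4s^4-3s^2)=0$. By the first two formulas, the coefficient of $\omega^2$ is $\frac32W$ and that of $\omega$ is $0$. By the third, the constant term is the integral against $s\,d\alpha$ of
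\[
3g^2-2g^3-3(1+g)f(f+2\tau g)=F(\theta)+\partial_\tau\bigl(s^2(\tau^2-\tfrac12)f^3-3\tau s^2f^2\bigr).
\]
The last term contributes nothing, because $sf$ vanishes at both ends of $I$.
\end{proof}

For the disc with axis $e$ we have $h=4s/\pi$, and $\theta$ is the even function of $\tau$ given for $\alpha\le\pi/2$ by
\begin{equation}
\theta_0=\frac4\pi\cdot\frac{s-\alpha\tau}{s^2}-\frac{1-\tau}{1+\tau}=\frac{\frac4\pi(s+\tau\arcsin\tau)-1-\tau^2}{1-\tau^2}.
\end{equation}
Here $A_{11}=0$, and \eqref{meridian} gives $\av{F(\theta_0)}=5-6x_0=:Q_0$. The last numerator vanishes at $\tau=1$, and its Taylor coefficients of $\tau^4,\tau^6,\dots$ are positive. So the coefficients of $\tau^2,\tau^4,\dots$ in $\theta_0$ are negative. Also $\theta_0(1)=0$. It follows that $\theta_0$ is a concave function of $s^2$, and
\begin{equation}\label{theta0}
(\tfrac4\pi-1)s^2\le\theta_0\le\tfrac4\pi-1-0.09\tau^2.
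\end{equation}

\begin{proposition}\label{facts}
The constructions have the following properties.
\begin{enumerate}
\item[(a)] In the whole construction $\theta\le\theta_0$. In the split construction the part of $\theta$ which is even in $\tau$ is at most $\theta_0$.
\item[(b)] On each meridian, $g\mapsto\theta$ sends the $P_j$ with $j\ge1$ to the orthogonal functions $-s^2P_j''/(j^2+j)$, multiplying their squared norms by $1-2/(j^2+j)$. On a half meridian only even $j$ are used.
\item[(c)] The mean $\bar\theta$ is the same in both constructions, and
\[
w_\pm=\int_0^1\frac2{s^2}\Bigl(\bar\theta(\pm\tau)+\frac{1-\tau}{1+\tau}\Bigr)d\tau,
\]
with a nonnegative integrand.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry we may take $0<\alpha<\pi/2$. With $G=1+g$,
\begin{equation}\label{thetaG}
\theta(\alpha)=G(\alpha)-\frac{2\tau}{s^2}\int_0^\alpha G(\beta)\sin\beta\,d\beta-\frac{1-\tau}{1+\tau}.
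\end{equation}
In the whole construction $G''+G\ge0$ on $[0,\pi]$. So there are $\xi,z$ with $G(\beta)\ge\xi\sin\beta+z\cos\beta$ on $[0,\pi]$, with equality at $\alpha$. Integrating against $\sin\beta$ gives $\xi\le4/\pi$. Then \eqref{thetaG} gives $\theta\le\xi(s-\alpha\tau)/s^2-(1-\tau)/(1+\tau)\le\theta_0$. The even part of the split $\theta$ is the whole $\theta$ of the Minkowski mean of $K$ and its mirror image. This proves (a).

Part (b) follows from Legendre's equation and the orthogonality relations for the associated functions $s^2P_j''$.

In both constructions $\bar g=\bar\ph$. We have $\bar f(0)=0$ and $\bar f(1)=-\ph(e)$, so integrating $\partial_\tau\bar f=2\bar\theta/s^2$ gives the formula in (c). Since $\bar h$ is the support function of a body of revolution, $\bar h(\beta)/\cos\beta$ is nondecreasing on $[0,\pi/2)$. Together with \eqref{thetaG}, this shows that the integrand is nonnegative.
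\end{proof}

We record some consequences. Put
\[
\gamma=5-\tfrac8\pi>2.4535,\qquad\nu=-\tfrac8{15}\ph_2(e),\qquad\mu=\tfrac13-\nu .
\]
The projection of $\bar\theta$ on $s^2$ is $\frac{15}{16}\nu s^2$, with squared norm $\frac{15}{32}\nu^2$. In the whole construction $F(\theta)\ge\gamma\theta^2$, so
\begin{equation}\label{Qnu}
Q\ge1.15\nu^2\ge0.
\end{equation}
Replacing $2/s^2$ in (c) by the smaller function $J=2+2\tau^2$ gives
\begin{equation}\label{weight}
w_\pm\ge w_0+\int_0^1J\,\bar\theta(\pm\tau)\,d\tau,\qquad w_0=8\log2-\tfrac{14}3>0.8785.
\end{equation}
Here $\av{J\cdot\frac{15}{16}s^2}=\frac32$, and the part of $J$ orthogonal to $s^2$ has norm $\sqrt{8/3}<1.633$.

Lastly, let $q$ be a polynomial which is nonnegative on $[-1,1]$. We have $\bar h=1+\sum\ph_l(e)P_l(\tau)$, so integrating $\int q\bar A_{11}\,d\tau\ge0$ by parts gives, for any position of the origin,
\begin{equation}\label{kernel}
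q(1)h(e)+q(-1)h(-e)\ge K_0+\sum_{l\ge1}K_l\ph_l(e),\qquad K_l=\int_{-1}^1(3\tau q'-s^2q'')P_l\,d\tau .
\end{equation}

\section{Lower Bounds for $Q$}\label{lower}

We prove three estimates. The first is for bodies near the ball, the second for the middle of the range, and the third for bodies near the disc. Subscripts $\pm$ on $\nu$ and $\theta$ denote positive and negative parts.

\begin{proposition}\label{round}
If $Q<0.035$, then $Q\ge0.916\|\ph_2\|^2+1.35\|\ph_3\|^2+1.2\|\ph_4\|^2+1.3\|\ph_5\|^2$.
\end{proposition}

\begin{proof}
Use the whole construction with any pole. Let $r$ be the norm of the part of $\bar\theta$ which is even and orthogonal to $s^2$. By \eqref{weight}, $\frac12(w_++w_-)\ge w_0-1.5\nu_--1.633r$. Also $F(\theta)\ge\gamma\theta^2+(3-\gamma)\theta_-^2$ and $\|\theta_-\|^2\ge\frac{15}{32}\nu_-^2$. Since $w_\pm\ge0$, for $0\le\Omega'\le\Omega(\omega)$ we obtain
\begin{align*}
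Q&\ge\gamma\|\theta\|^2+0.256\nu_-^2+(w_0-1.5\nu_--1.633r)\Omega'\\
&\ge\gamma(\|\theta\|^2-r^2)+(w_0-2.47\Omega')\Omega'.
\end{align*}
The value $\Omega'=0.046$ would give $Q>0.035$. Hence $\Omega(\omega)<0.046$, and
\begin{equation}\label{eachpole}
Q\ge\gamma(\|\theta\|^2-r^2)+0.764\,\Omega(\omega).
\end{equation}
Average this over $e$. The right side becomes a nonnegative, rotation invariant quadratic form in $\ph$, so it equals $\sum c_l\|\ph_l\|^2$ with $c_l\ge0$.

To estimate $c_l$, restrict a randomly rotated unit harmonic of degree $l$ to a great circle, with angle $\beta$. Its Fourier coefficients are uncorrelated. Those of $\cos n\beta$ and $\sin n\beta$ each have mean square equal to the coefficient of $\cos n\beta$ in $P_l(\cos\beta)$. For $l=2,3,4,5$ these polynomials are
\[
\tfrac{1+3\cos2\beta}4,\quad\tfrac{3\cos\beta+5\cos3\beta}8,\quad\tfrac{9+20\cos2\beta+35\cos4\beta}{64},\quad\tfrac{30\cos\beta+35\cos3\beta+63\cos5\beta}{128}.
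\]
Take $\beta=\pi/2-\alpha$. Let $T_n$ be the sum of the values of $\frac12\int\theta^2d\tau$ for $\ph=\cos n\beta$ and $\ph=\sin n\beta$. The multipliers in Proposition \ref{facts}(b) are at least $\frac23$ for even $j$, and at least $\frac56$ for odd $j\ge3$. This gives
\[
T_0\ge\tfrac23\bigl(\tfrac{32}{3\pi^2}-1\bigr),\quad T_2\ge\tfrac23\bigl(\tfrac2{15}+\tfrac{32}{27\pi^2}\bigr)+\tfrac56\bigl(\tfrac8{15}-\tfrac{3\pi^2}{64}\bigr),\quad T_3\ge\tfrac{68}{105},\quad T_4\ge0.754,\quad T_5\ge0.743.
\]
So for $l=2,3,4,5$ the mean of $\|\theta\|^2$ is at least $0.1843$, $0.4047$, $0.491$, $0.54$. The mean of $r^2$ is $\frac1{10}$ for $l=4$, and zero for the other three.

For $\ph=1,\cos2\beta,\cos4\beta$ we have $\frac\pi4\omega=1,\frac13,-\frac1{15}$. For even $l$ only even frequencies occur in $\omega$, so $\Omega\ge\frac98\|\omega\|^2$. Thus the mean of $\Omega$ is at least $6/\pi^2$ for $l=2$, and at least $16/(5\pi^2)$ for $l=4$. For $l=3$, the harmonic $s^3\cos3\psi$ has $\omega=\frac34\cos3\psi$ and $\Omega=\frac{105}{64}\|\ph\|^2$. Frequency $3$ carries $\frac27$ of the squared norm on average, so the mean of $\Omega$ is at least $\frac{15}{32}$. Inserting these values in \eqref{eachpole} completes the proof.
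\end{proof}

The other two estimates use the split construction with a single pole. We call $e$ a \emph{main axis} if it is an eigenvector of the quadratic form $\ph_2$ whose eigenvalue has the largest absolute value. For such a pole, write
\[
\|\ph_2\|^2=\tfrac{45}{64}\nu^2+Z_2,\qquad\|\ph_3\|^2=\zeta^2+Z_3,\qquad\zeta=\|\bar\ph_3\|.
\]
Then $Z_2$ comes from frequency $2$ alone, and $Z_2\le\frac14\|\ph_2\|^2$. By \eqref{delta},
\begin{equation}\label{budget}
Z_2+Z_3+\zeta^2\le\delta/5.
\end{equation}

Write $\theta=\theta_\ev+\theta_\od$ according to parity in $\tau$. Then $\av{F(\theta)}=\av{F(\theta_\ev)+(3-6\theta_\ev)\theta_\od^2}$. By Proposition \ref{facts}(a) and \eqref{theta0},
\[
3-6\theta_\ev\ge1.36+0.54\tau^2\ge U^{-1},\qquad U=(1-0.284\tau^2)/1.36.
\]
Put $T=\tau s^2$. Proposition \ref{facts}(b) gives $\zeta^2=\frac{63}4\bigl(\int_0^1T\bar\theta_\od\,d\tau\bigr)^2$, and
\[
\int_0^1T^2U\,d\tau=0.05071\ldots,\qquad\int_0^1JTU\,d\tau=0.43799\ldots,\qquad\int_0^1J^2U\,d\tau=4.7583\ldots.
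\]
Project $\bar\theta_\od/U$ on $T$ in $L^2([0,1],U\,d\tau)$, and let $r'$ be the norm of the remainder. We get $\av{\bar\theta_\od^2/U}\ge1.25\zeta^2+r'^2$ and $|\int_0^1J\bar\theta_\od\,d\tau|\le2.18\zeta+r'$.

For the even part, use the identity $F(\theta)=F(a)+F'(a)(\theta-a)+(3-4a-2\theta)(\theta-a)^2$. Let $a$ be an even function of $\tau$, and let $0<\Gamma\le\gamma-4\max a$. Set
\[
\Theta=\Gamma\|\theta_\ev-\bar\theta_\ev\|^2+1.36\|\theta_\od-\bar\theta_\od\|^2,\qquad\Omega=\tfrac12\bigl(\Omega(\omega_+)+\Omega(\omega_-)\bigr).
\]
From \eqref{split} and \eqref{weight} we obtain, for $0\le\Omega'\le\Omega$,
\begin{equation}\label{master}
\begin{split}
Q\ge{}&\av{F(a)+F'(a)(\bar\theta_\ev-a)}+\Gamma\|\bar\theta_\ev-a\|^2+1.25\zeta^2+r'^2\\
&+\Theta+\bigl(w_0+\av{J\bar\theta_\ev}-2.18\zeta-r'\bigr)\Omega'.
\end{split}
\end{equation}

The terms $\Theta$ and $\Omega$ control $Z_2$ and $Z_3$. Both split orthogonally according to parity in $\tau$ and Fourier mode in $\psi$. Consider a harmonic of frequency $n\ge1$ with profile $R(\tau)$, and take norms and integrals on $[0,1]$. Let $R_2$ and $R_{\ge4}$ be the parts of $R$ of degree $2$ and of higher degree in its expansion in even Legendre polynomials. Apply the Cauchy--Schwarz inequality and Proposition \ref{facts}(b) to $\int\ph R=\int gR+\omega\int sR$. For any $w>0$, this shows that the corresponding part of $\Theta+w\Omega$ is at least
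\begin{equation}\label{dual}
(b_1/\Gamma+b_2/w)^{-1}
\end{equation}
times the squared norm of that component of $\ph$. Here $\Gamma$ is replaced by $1.36$ if the harmonic is odd in $\tau$, and
\[
b_1=\frac{\frac32\|R_2\|^2+\frac{10}9\|R_{\ge4}\|^2}{\|R\|^2},\qquad b_2=\frac{(\int sR)^2}{\frac32(1-n^{-2})\|R\|^2}.
\]
We need the following four cases, which have distinct pairs of parity and frequency. In the second, $\int sR=0$ and we take $b_2=0$.
\[
\begin{array}{c|cccc}
(l,n)&(2,2)&(3,1)&(3,2)&(3,3)\\
R&s^2&s(5\tau^2-1)&\tau s^2&s^3\\\hline
b_1\le&0.25&1.357&0.2&0.361\\
b_2\le&0.579&0&0.467&0.467
\end{array}
\]

\begin{proposition}\label{middle}
If $Q<0.0841$ and $\delta<0.1554$, then $Q\ge1.57\|\ph_2\|^2+1.06\|\ph_3\|^2$.
\end{proposition}

\begin{proof}
Let $e$ be a main axis. By \eqref{Qnu}, $|\nu|\le0.2705$. Take
\[
a=\tfrac{15}{16}\nu s^2,\quad\Gamma=\gamma-3.75\nu_+,\quad w=0.587+1.5\nu_+,\quad\Omega'=\min\{\Omega,\ 1.81(Z_2+Z_3)\}.
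\]
The quantity \eqref{dual} is concave in $\nu_+$. Checking $\nu_+=0$ and $\nu_+=0.2705$ shows that it is at least $1.06$ in the three cases with $l=3$. Let $c'$ be its value in the case $l=2$. Then
\[
\Theta+w\Omega'\ge c'Z_2+1.06Z_3.
\]
If $\Omega'<\Omega$, this holds because $1.81w\ge\max(c',1.06)$. By \eqref{budget}, $\Omega'\le0.0563-1.81\zeta^2$.

The function $\bar\theta_\ev-a$ is orthogonal to $s^2$; let $r$ be its norm. The part of $s^4$ orthogonal to $s^2$ has squared norm $\frac{32}{2205}$. Hence
\[
\av{F(a)}=\tfrac{45}{32}\nu^2-\tfrac{675}{896}\nu^3,\qquad\av{F'(a)(\bar\theta_\ev-a)}\ge-0.636\nu^2r,\qquad\av{J\bar\theta_\ev}\ge1.5\nu-1.633r.
\]
Minimizing \eqref{master} over $r$ and $r'$ gives
\begin{align*}
Q\ge{}&\av{F(a)}-\frac{(0.636\nu^2+1.633\Omega')^2}{4\Gamma}+c'Z_2+1.06\|\ph_3\|^2\\
&+0.19\zeta^2+(0.2915-1.5\nu_--2.18\zeta-0.25\Omega')\Omega'.
\end{align*}
If $\nu\ge0$, the first two terms together are at least $(1.38-0.754\nu)\nu^2-0.464\Omega'^2$. If $\nu<0$, they are at least $1.39\nu^2+0.753|\nu|^3-0.272\Omega'^2$. In the latter case we use
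\[
0.13\nu^2+0.753|\nu|^3\ge\tfrac5{16}(|\nu|-0.02)_+^2\ge(1.5|\nu|-0.03-1.8\Omega')\Omega'.
\]
In both cases, therefore,
\begin{equation}\label{almost}
Q\ge C\nu^2+c'Z_2+1.06\|\ph_3\|^2+\bigl[0.19\zeta^2-(2.18\zeta+2.33\Omega'-0.2615)\Omega'\bigr],
\end{equation}
where $C=1.38-0.754\nu$ for $\nu\ge0$ and $C=1.26$ for $\nu<0$.

The square bracket is nonnegative. By concavity in $\Omega'$, it is enough to check this for $\Omega'=0.0563-1.81\zeta^2$ and $\zeta>0$. Put $v=\Omega'/\zeta$. Then
\[
(0.2615-2.33\Omega')/\zeta\ge2.314(0.0563/\zeta+1.81\zeta)\ge2.314\sqrt{v^2+0.4076}\ge1.18v+1.27.
\]
So the bracket is at least $\zeta^2\bigl(0.19-v(0.91-1.18v)\bigr)\ge0$.

Finally, $\frac{64}{45}C\ge1.57$ and $\frac34\cdot\frac{64}{45}C+\frac14c'\ge1.57$. For $\nu<0$ the second inequality uses $c'>0.918$. For $\nu\ge0$ it follows by concavity from the two endpoints. Since $Z_2\le\frac14\|\ph_2\|^2$, the proposition follows from \eqref{almost}.
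\end{proof}

\begin{proposition}\label{thin}
If $e$ is a main axis, $\mu<\frac18$ and $\delta<0.19$, then
\[
Q\ge Q_0-0.665\mu-0.113\,\tfrac H4+0.637\mu^2+1.1Z_2+\|\ph_3\|^2.
\]
\end{proposition}

\begin{proof}
Take $a=\theta_0$, $\Gamma=1.36$, $w=0.8$ and $\Omega'=\min\{\Omega,\ 1.375(Z_2+Z_3)\}$. As before, $\Theta+w\Omega'\ge1.1Z_2+Z_3$. By \eqref{budget}, $\Omega'\le0.053$.

Put $D=\theta_0-\bar\theta_\ev\ge0$. The disc has $\nu=\frac13$, so the projection of $D$ on $s^2$ is $\frac{15}{16}\mu s^2$. Let $r$ be the norm of the rest of $D$. By \eqref{theta0}, $\av{J\theta_0}\ge0.437$. So the coefficient of $\Omega'$ in \eqref{master} is at least $w+0.328-v$, where $v=1.633r+2.18\zeta+r'$. By the Cauchy--Schwarz inequality,
\[
(v-0.328)\Omega'\le\frac{0.053\,v^2}{4\cdot0.328}\le\frac{v^2}{22}\le1.36r^2+0.25\zeta^2+r'^2.
\]
Hence $Q\ge Q_0-\av{F'(\theta_0)D}+0.637\mu^2+1.1Z_2+\|\ph_3\|^2$.

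It remains to bound $\av{F'(\theta_0)D}$. The function $F'(\theta_0)$ is concave in $z=s^2$. Its tangents at $z=\frac14$ and $z=1$ give the upper bounds $0.568+1.043z$ and $0.947+0.245z$. The cubics $0.568z-1.687z^2+1.6z^3$ on $[0,\frac12]$ and $0.947z-2.485z^2+1.6z^3$ on $[\frac12,1]$ are both at most $0.063$. It follows that
\begin{equation}\label{majorant}
F'(\theta_0)\le1.13s^2+1.6s^2\tau^2+0.063s^{-2}.
\end{equation}
We have $\av{s^2D}=\mu/2$. Proposition \ref{facts}(c), applied to $K$ and to the disc, gives $\av{s^{-2}D}=H/4$. Let $d_l$ be $\ph_l(e)$ minus its value for the disc, so that $d_2=\frac{15}8\mu$. Proposition \ref{facts}(b) gives $\av{s^2\tau^2D}=\frac4{105}(d_2+d_4)$. Now take $q=(\tau^2-\frac12)^2$ in \eqref{kernel}, which is an equality for the disc. This gives $H/4\ge\frac{16}{105}d_2+\frac{128}{105}d_4$, and so $\av{s^2\tau^2D}\le\mu/16+H/128$. By \eqref{majorant}, $\av{F'(\theta_0)D}\le0.665\mu+0.113H/4$.
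\end{proof}

Convolving $h$ with smooth nonnegative zonal kernels gives smooth support functions which converge to $h$ and keep its main axes. Thus \eqref{delta}, \eqref{Qnu}, \eqref{kernel} and the three propositions above hold for every body.

\section{Extremal Bodies}\label{extremal}

Let $\Psi=y-kx(x-x_0)$. Throughout this section we suppose that some body has $x_0<x<1$ and $\Psi\le0$. By Blaschke's selection theorem, $\Psi$ attains its minimum among bodies with $x\ge x_0$. We have $\Psi\ge0$ when $x=x_0$, and by \eqref{delta} only balls have $x=1$. So there is a minimizer $K$ with $x_0<x<1$ and $\Psi\le0$. It has interior points, by the planar isoperimetric inequality.

Scale $K$ so that $M=4\pi$, and translate it so that $\ph_1=0$. Let $\E$ denote the mean over unit normals $u$ with respect to the surface area measure of $K$. Then $\E u=0$, and
\[
t:=y/x=\E h,\qquad0<t\le k(x-x_0)<1.
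\]
Let $\sigma_1,\sigma_2,\sigma_3\ge0$ be the eigenvalues of the quadratic form $\sigma(e)=\E(u\cdot e)^2$. Their sum is $1$. Put $p=\sum\sigma_i^2$, and define
\[
N(t)=\frac{(1-t)(6-k-t)}k,\qquad\kappa_t=2-\frac{3t}{k-1+2t}.
\]

\begin{proposition}\label{stationary}
There is a number $\kappa\in[\kappa_t,2]$ such that $\sigma(e)-\frac13=\kappa\nu(e)$ for every pole $e$, and
\begin{equation}\label{upper}
Q\le N(t)-6(\kappa-\kappa_t),\qquad\delta\le(1-t)/k.
\end{equation}
Moreover $\|\ph_2\|^2=\frac{15}{32}(p-\frac13)/\kappa^2$ and $\E\ph_2=-\frac{15}8(p-\frac13)/\kappa$.
\end{proposition}

\begin{proof}
For a positive definite matrix $T$,
\[
S(TK)=S\det T\cdot\E|T^{-1}u|,\qquad M(TK)=4\pi(\det T)^{-1}\av{h\,|T^{-1}u|^{-4}}.
\]
So under stretching in the direction $e$, the logarithmic derivatives of $V$, $S$ and $M$ are $1$, $1-\sigma(e)$ and $\av{h(4\tau^2-1)}=\mu$. The derivative of $\Psi$ vanishes, that is,
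\[
y(1-3\mu)=k(2x-x_0)\,x\,(1-\sigma(e)-2\mu).
\]
This is the first claim, with $\kappa=2-3t/(k(2x-x_0))$. The last two formulas follow from $\ph_2(e)=-\frac{15}8\nu(e)$.

Put $v=x-x_0-t/k\ge0$. Then $\delta=(1-t)/k-v$ and $Q=N(t)-(6-t)v\le N(t)-5v$. Also $0\le\kappa-\kappa_t\le6ktv/(k-1+2t)^2\le0.81v$. This gives \eqref{upper}.
\end{proof}

Now let $q\ge0$ satisfy $q(1)=1$ and $q(-1)=0$. Put $D_l=\E\E\,P_l(u\cdot u')$, where $u$ and $u'$ are independent. The addition theorem gives $|\E\ph_l|\le\sqrt{(2l+1)D_l}\,\|\ph_l\|$. Applying $\E$ to \eqref{kernel}, we obtain
\begin{equation}\label{small}
t\ge K_0-\tfrac{15}8K_2\,\frac{p-\frac13}\kappa-\sum_{l\ge3}|K_l|\sqrt{(2l+1)D_l}\,\|\ph_l\|.
\end{equation}
We will use four polynomials. For each of them $K_l=0$ when $l>5$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|ccccc}
&K_0&K_2&K_3&K_4&K_5\\\hline
q_1=(1+\tau)\tau^2(2+3\tau)^2/50&\frac{292}{375}&\frac{424}{375}&\frac{164}{175}&\frac{64}{125}&\frac8{55}\\
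q_2=(1+\tau)^2(1+5\tau)^2/144&\frac{19}{27}&\frac{1019}{945}&\frac57&\frac{40}{189}&0\\
q_3=(1+\tau)(1+3\tau)^2/32&\frac58&1&\frac{27}{56}&0&0\\
q_4=(1+\tau)(1+2\tau)^2/18&\frac{16}{27}&\frac{128}{135}&\frac8{21}&0&0
\end{array}
\]

\begin{proposition}\label{lp}
We have $D_3\le\frac52p(1-p)\le1.225-p$. If $a_3,a_4,a_5\ge0$ and $5a_3\ge7(a_4+a_5)$, then
\[
a_3D_3+a_4D_4+a_5D_5\le a_3(0.4+0.5p)+a_4(0.515-0.775p)+a_5(1.589p-0.5432).
\]
\end{proposition}

\begin{proof}
The variable $\tau=u\cdot u'$ has mean $0$ and second moment $p$. Averaging $(1-\tau)(\tau+p)^2\ge0$ shows that its third moment is at most $p(1-p)$. This gives the first bound, and $1.225-p$ is the tangent to that bound at $p=0.7$.

Divide $P_3,P_4,P_5$ by $(\tau-1)(\tau+\frac25)^2$, which is nonpositive on $[-1,1]$. The quotients are $\frac52$, $\frac{35}8(\tau+0.2)$ and $\frac{63}8(\tau^2+0.2\tau+0.68)-\frac{35}4$. The last two are at least $-\frac72$ on $[-1,1]$. So $\sum a_lP_l$ is at most its quadratic remainder, whose mean is the stated expression.
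\end{proof}

\section{The Optimal Constant}\label{constant}

We can now prove the inequality announced in Section \ref{intro}.

\begin{theorem}\label{main}
Every body in $\R^3$ satisfies
\begin{equation}
V\ge\frac{\pi^2}{3(\pi^2-8)}\,\frac SM\Bigl(S-\frac{2M^2}{\pi^3}\Bigr).
\end{equation}
Equality holds exactly for balls, discs and segments. In particular, the constant cannot be increased.
\end{theorem}

\begin{proof}
The inequality says that $\Psi\ge0$. For $x\le x_0$ this is clear. Equality then forces $V=0$ and $x\in\{0,x_0\}$, so the body is a segment or a disc. For $x=1$ the body is a ball and $\Psi=0$. It remains to show that the body $K$ of Section \ref{extremal} does not exist. By \eqref{Qnu} and \eqref{upper}, it has $t\le6-k=0.72101\ldots$.

Suppose first that $t\ge0.18$. By \eqref{upper}, Proposition \ref{middle} applies, and so does Proposition \ref{round} if $t\ge0.41$. Take any resulting bound $Q\ge\sum c_l\|\ph_l\|^2$, and a number $m>0$. Combine the bound with $m$ times \eqref{small}, and minimize over $\|\ph_l\|$ for $l\ge3$. This gives
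\begin{equation}\label{line}
Q\ge L(t)+\frac{p-\frac13}{\kappa^2}B(\kappa),
\end{equation}
where
\[
L(t)=m(K_0-t)-\tfrac14m^2G_0,\qquad B(\kappa)=\tfrac{15}{32}c_2-\tfrac{15}8mK_2\kappa-\tfrac14m^2G_1\kappa^2,
\]
and $G_0,G_1$ are any numbers with $\sum_{l=3}^{\deg q}(2l+1)K_l^2D_l/c_l\le G_0+G_1(p-\frac13)$.

We cover the range of $t$ by five intervals $[t_1,t_2]$. The first two rows of the table use Proposition \ref{round}, and the last two use Proposition \ref{middle}. The middle row uses their mean with weights $0.4$ and $0.6$. The values of $G_0$ and $G_1$ come from Proposition \ref{lp}: from $D_3\le1.225-p$ in the last row, and from the displayed bound in the others. The last three columns are lower bounds.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{cc|cc|cr|ccc}
t_1&t_2&q&m&G_0&G_1&B(\kappa_{t_1})&(L-N)(t_1)&(L-N)(t_2)\\\hline
0.64&6-k&q_1&0.070&3.083&1.038&0.1&0.0004&0.0002\\
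0.475&0.64&q_1&0.114&3.083&1.038&0.001&0.0001&0.0002\\
0.41&0.475&q_2&0.167&1.937&0.868&0.0005&0.0007&0.0002\\
0.28&0.41&q_3&0.206&0.870&0.768&0.003&0.0016&0.0002\\
0.18&0.28&q_4&0.233&0.855&-0.958&0.001&0.0004&0.0010
\end{array}
\]
In each row $-1\le B'\le0$ on $[1,2]$. Since $\kappa_t$ decreases with $t$, we have $B(\kappa_t)\ge0$ on $[t_1,t_2]$, and so $B(\kappa)\ge-(\kappa-\kappa_t)$. Since $N$ is convex, $L>N$ on $[t_1,t_2]$. Thus \eqref{line} gives $Q>N(t)-(\kappa-\kappa_t)$, which contradicts \eqref{upper}.

Now suppose that $0<t\le0.18$, so that $1.88\le\kappa\le2$. We first show that most of the surface area has normals near one axis. Put $z=(p-\frac13)/\kappa$, so that $\|\ph_2\|^2\ge\frac{15}{64}z$. Use \eqref{small} with $q_4$, together with $D_3\le\frac58$, \eqref{delta} and \eqref{upper}. This gives
\[
t+\tfrac{16}9z+0.357\sqrt{(1-t)/k-\tfrac{15}{32}z}\ \ge\ \tfrac{16}{27}.
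\]
On $[0,0.18]\times[0,0.171]$ the left side increases in both $t$ and $z$, and it is less than $0.583$. Hence $z>0.171$, so $p>\frac{53}{81}$. The largest eigenvalue of $\sigma$ is therefore $\sigma_3=1-\ell$ with $\ell<\frac29$. Its eigenvector $e$ is a main axis.

Put $\varepsilon=(2-\kappa)/3\ge0$ and $d=(\sigma_1-\sigma_2)/2$, so that $|d|\le\ell/2$. Proposition \ref{stationary} gives
\[
\mu=\frac{\ell-\varepsilon}\kappa\le\frac\ell2<\frac18,\qquad Z_2=\frac{15d^2}{16\kappa^2}.
\]
Also $1-p=2\ell-\frac32\ell^2-2d^2$, and so $p(1-p)\le2\ell-4.16\ell^2$. By \eqref{small} with $q_4$ and Proposition \ref{lp},
\[
\|\ph_3\|^2\ge\tfrac2{21}\sqrt{7D_3}\,\|\ph_3\|-\tfrac1{63}D_3\ge\frac{4(1-p-\varepsilon)}{9\kappa}-\frac t4-0.04\,p(1-p).
\]
To bound $H$, let $b$ be the vector from a lowest point of $K$ to a highest point, so that $b\cdot e=H$. The body contains the segment between these points, and $\E u=0$. Hence
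\[
t=\E h\ge\tfrac12\E|b\cdot u|\ge\tfrac12\E\,(b\cdot u)(e\cdot u)=\tfrac12H(1-\ell),
\]
and $H/4\le\frac t2(1+\frac97\ell)$. Inserting these estimates in Proposition \ref{thin}, we get
\begin{align*}
Q-Q_0\ge{}&\frac{\frac49(2\ell-\frac32\ell^2-\varepsilon)-0.665(\ell-\varepsilon)}\kappa+\frac{0.637(\ell-\varepsilon)^2}{\kappa^2}-\Bigl(\frac8{9\kappa}-\frac{1.03}{\kappa^2}\Bigr)d^2\\
&-0.04(2\ell-4.16\ell^2)-0.3065t-0.073t\ell.
\end{align*}
The first two numerators are nonnegative, so we may replace $\kappa$ by $2$ in their denominators. The expression in parentheses before $d^2$ is at most $0.187$. Since $N(t)\le Q_0-0.326t+0.19t^2$, it follows that
\[
Q-N(t)\ge0.0319\ell-0.055\ell^2+(0.11-0.318\ell)\varepsilon+0.0195t-0.073t\ell-0.19t^2.
\]
Put $\varepsilon_t=(2-\kappa_t)/3$, which is at least $\varepsilon$ and at least $0.215t$. By \eqref{upper}, the left side is at most $-18(\varepsilon_t-\varepsilon)$. Therefore
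\[
0\ge0.0319\ell-0.055\ell^2+0.043t-0.142t\ell-0.19t^2.
\]
The right side is concave in $\ell$. At $\ell=0$ it is positive for $0<t\le0.18$. At $\ell=\frac29$ it is concave in $t$, and it exceeds $0.0002$ at both $t=0$ and $t=0.18$. So it is positive throughout, a contradiction.
\end{proof}

The theorem leaves little room for the missing boundary. Remove from a ball the four equal caps bounded by four mutually tangent circles. The resulting body has $(x,y)\approx(0.940,0.661)$, while \eqref{goal} requires $y\ge0.642$ at the same value of $x$. For a ball with any family of disjoint caps removed, the function $\rho$ of Proposition \ref{field} is constant, so the term $A(\nabla h,\nabla h)=\nabla\rho\cdot\nabla h$ in \eqref{volume} vanishes. Every circle packing of the sphere, an Apollonian packing for example, gives such a body. How close do these bodies come to the missing boundary?

\begin{thebibliography}{99}

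\bibitem{Bl} W. Blaschke, \emph{Eine Frage \"uber konvexe K\"orper}, Jahresber. Deutsch. Math.-Verein. \textbf{25} (1916), 121--125.

\bibitem{CFG} H. T. Croft, K. J. Falconer, and R. K. Guy, \emph{Unsolved Problems in Geometry}, Springer, New York, 1991.

\bibitem{DGS} P. Delsarte, J. M. Goethals, and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{GiM} A. A. Giannopoulos and V. D. Milman, \emph{Extremal problems and isotropic positions of convex bodies}, Israel J. Math. \textbf{117} (2000), 29--60.

\bibitem{GM} B. Gonz\'alez Merino, \emph{Narrowing the gaps of the missing Blaschke--Santal\'o diagrams}, arXiv:2309.07772.

\bibitem{Gr} H. Groemer, \emph{Eine neue Ungleichung f\"ur konvexe K\"orper}, Math. Z. \textbf{86} (1965), 361--364.

\bibitem{Ha} H. Hadwiger, \emph{Altes und Neues \"uber konvexe K\"orper}, Birkh\"auser, Basel, 1955.

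\bibitem{HT} M. A. Hern\'andez Cifre and M. T\'arraga, \emph{On the (dual) Blaschke diagram}, preprint, Universidad de Murcia.

\bibitem{Pe} C. M. Petty, \emph{Surface area of a convex body under affine transformations}, Proc. Amer. Math. Soc. \textbf{12} (1961), 824--828.

\bibitem{SY} J. R. Sangwine-Yager, \emph{The missing boundary of the Blaschke diagram}, Amer. Math. Monthly \textbf{96} (1989), 233--237.

\bibitem{Sc} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, Cambridge, 2014.

\end{thebibliography}

\end{document}
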